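\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\OA}{\mathrm{OA}}
\newcommand{\OB}{\mathrm{OB}}
\newcommand{\sB}{\mathcal{B}}
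\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ps}[1]{[\![#1]\!]}

\title{Pointwise criteria via convergent periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo and Yang that a $\IZ_p$-local system on the generic fiber of a smooth (resp.\ semi-stable) formal scheme is crystalline (resp.\ semi-stable) once it is so at an effective set of classical points. The proof measures the radius of convergence of de Rham periods, and needs neither a crystalline Riemann--Hilbert functor nor descent of $F$-isocrystals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Pointwise criteria}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ whose residue field $k$ is perfect. Fontaine's notions of crystalline and semi-stable representations of $\Gal_K$ have analogues in families, which go back to Faltings \cite{Fal89}. Suppose that $X$ is a smooth (resp.\ semi-stable) $p$-adic formal scheme over $\sO_K$. A $\IZ_p$-local system $T$ on its generic fiber $X_\eta$ is \emph{crystalline} (resp.\ \emph{semi-stable}) \emph{with respect to $X$} if there is a Frobenius equivariant isomorphism $\IB_\crys(\sE)\simeq T\otimes\IB_\crys$, where $\sE$ is a locally free $F$-isocrystal on the crystalline (resp.\ log-crystalline) site of the special fiber.

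Such a local system can be restricted to the classical points of $X_\eta$. It can also be restricted to the \emph{Shilov fields} of $X$, the fraction fields of the completed local rings at the generic points of the special fiber. Three general theorems govern these restrictions.

\begin{enumerate}[label=\upshape{(\Roman*)}]
\item\label{in:LZ} \emph{Rigidity} (Liu--Zhu \cite[Thm.~1.5]{LZ17}). On a smooth connected rigid space over $K$, a local system that is de Rham at one classical point is de Rham in the sense of \cite{Sch13}.
\item\label{in:MO} \emph{Monodromy} (Morita \cite[Cor.~1.2]{Mor14}, Ohkubo \cite{Ohk13}). Let $L$ be a complete discretely valued field of mixed characteristic whose residue field has a finite $p$-basis. Every de Rham representation of $\Gal_L$ becomes semi-stable over a finite extension of $L$.
\item\label{in:pur} \emph{Purity} (Tsuji \cite{Tsu}, Moon \cite[Thm.~1.2]{Moo24}, Du--Liu--Moon--Shimizu \cite[Thm.~1.1]{DLMS26}). The local system $T$ is crystalline (resp.\ semi-stable) with respect to $X$ if and only if $T|_{\Gal_L}$ is crystalline (resp.\ semi-stable) for every Shilov field $L$ of $X$.\footnote{Moon uses Brinon's definition of crystallinity on small affine opens. It agrees with the one above by \cite[App.~A]{DLMS24} and \cite[\S2]{GR24}. For the semi-stable definition, see \cite[Def.~3.39, Rem.~3.40]{DLMS26}.}
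\end{enumerate}

If $T$ is semi-stable at classical points, then \ref{in:LZ} and \ref{in:MO} make it semi-stable over a finite extension of each Shilov field. The difficulty is to remove this extension, whose residue field may be inseparable. Guo and Yang did so, and obtained the following result \cite[Thm.~1.1, Thm.~7.2]{GY24}.

\begin{theorem}[Pointwise criteria, cf.\ Theorem~\ref{thm:main}]\label{intro:main}
Let $X$ be a smooth (resp.\ semi-stable) $p$-adic formal scheme over $\sO_K$. Let $\sC$ be the set of all classical points of $X_\eta$, or any effective set of such points. A $\IZ_p$-local system $T$ on $X_\eta$ is crystalline (resp.\ semi-stable) with respect to $X$ exactly when $T|_x$ is crystalline (resp.\ semi-stable) for all $x\in\sC$.
\end{theorem}

The purpose of this article is to give a simpler proof. We use \ref{in:LZ}--\ref{in:pur}, as Guo and Yang do, together with standard facts on period rings and Epp's theorem on discrete valuation rings. No result of \cite{GY24} is used.

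\begin{remark}[Effective sets]
Effectivity is a condition on all semi-\'etale formal schemes over $X$. We only need one consequence of it, for Zariski opens of $X$; see Definition~\ref{def:detect}.
\end{remark}

\begin{remark}[Later work]
The criterion is quoted from \cite{GY24} in recent articles such as \cite{Guo26} and \cite{Du26}, and we know of no other proof of it. Diao and Yao \cite{DY25} show that if $T$ is already known to be semi-stable, then crystallinity can be tested at one point for each component of the special fiber.
\end{remark}

\subsection{Convergent periods}

Let $A$ be a small smooth $\sO_K$-algebra or a complete discrete valuation ring, and let $S$ be a perfectoid $A$-algebra. An element of the de Rham period ring $\OB^+_\dR(A,S)$ can be expanded as a formal power series with coefficients in $S[1/p]$. The series that converge on the open unit polydisc form a subring $\sB^+(A,S)$. Adjoining $1/t$, and then a logarithm, gives rings $\sB_\crys(A,S)\subset\sB_\st(A,S)$. They involve no unramified model and no Frobenius lift, so they are functorial in $(A,S)$. We prove three facts about them.

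\begin{theorem}\label{intro:periods}
The rings of convergent periods have the following properties.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{p:bc} \emph{(Base change, Proposition~\ref{prop:bc})} If $A\to A'$ is finite free and radicial modulo $p$, then $\sB^+(A',S)=A'\otimes_A\sB^+(A,S)$.
\item\label{p:crit} \emph{(Field case, Proposition~\ref{prop:crit})} A de Rham representation is crystalline (resp.\ semi-stable) if and only if its de Rham periods lie in $\sB_\crys$ (resp.\ $\sB_\st$).
\item\label{p:max} \emph{(Maximum principle, Proposition~\ref{prop:max})} On a small affine base, if the periods of a de Rham local system lie in $\sB_\st$ at the Shilov field, then they lie in $\sB_\st$ over the whole base.
\end{enumerate}
\end{theorem}

\begin{remark}[Origins]
For $A=W(k)$, the ring $\sB^+$ is the familiar ring $\widetilde{\mathbf B}^+_{\mathrm{rig}}$ of \cite{Ber02}. Reading the ramification of a de Rham representation from the convergence of its periods is an idea of Colmez \cite{Col08}. Part \ref{p:bc} is Berthelot's observation \cite{Ber96} that a tube depends only on the underlying closed set, and \ref{p:crit} uses Dwork's method of enlarging a radius by Frobenius. Testing periods at all conjugates of the Shilov point, as in \ref{p:max}, comes from Tsuji \cite{Tsu} and Shimizu \cite[\S6]{Shi22}, who treat crystalline and horizontal semi-stable representations. Here a linear retraction handles the logarithm with no horizontality assumption.
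\end{remark}

\subsection{Descending the semi-stability}

We outline the proof. Take a small open $\Spf(R)\subset X$ with Shilov field $L$, and a finite Galois extension $L'/L$ over which $V=T[1/p]$ is semi-stable. Spread $L'$ out to a finite $R$-algebra $R'$, which we may take to have good reduction. Assume for this outline that $\Gal(L'/L)$ equals its inertia group $I$. We take invariants for the \emph{cover} in the period ring of the \emph{base}:
\[
D=\bigl(V\otimes\sB_\st(R,S)\bigr)^{G_{R'}}.
\]
By Theorem~\ref{intro:periods}, $R'\otimes_RD$ is the de Rham bundle of $V$ over $R'$. So $D$ is a vector bundle over $R[1/p]$, and the finite group $I$ acts on it \emph{linearly}. If $V$ is semi-stable at a classical point, the inertia groups above that point act trivially on the fiber of $D$ there. Being finite, they then act trivially on all of $D$. These groups generate $I$, so $D=D_\dR(V)$. Hence $V$ is semi-stable over $L$, and purity finishes the proof.

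\begin{remark}[Relation to Guo--Yang]
The reduction to a finite cover, and the idea of testing a finite group action on one fiber, are due to Guo and Yang. Their group acts on a log $F$-isocrystal. To construct this action and descend along it, they develop a relative Breuil equivalence, weak $F$-isocrystals, and global crystalline Riemann--Hilbert functors \cite[\S\S2--5]{GY24}. They also factor the cover into a tower of inseparable steps of degree $p$, and apply Ogus's descent theorem at each step \cite[\S\S6--7]{GY24}. The module $D$ replaces all of this. The descent takes one step, and $F$-isocrystals enter the ``if'' direction only through a single application of \ref{in:pur}. We do not reprove their results on Riemann--Hilbert functors, which have other uses.
\end{remark}

\subsection{Outline}
Section~\ref{sec:rings} constructs the rings of convergent periods and proves base change. Section~\ref{sec:reps} treats the field case and the maximum principle. Section~\ref{sec:covers} contains the facts we need on finite covers, and Section~\ref{sec:pc} proves the criteria.

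\subsection{Conventions}
We fix a uniformizer $\pi$ and an algebraic closure $\overline K$ of $K$. Statements made over $K$ will also be applied over its finite extensions. An $\sO_K$-algebra $R$ is \emph{small} if it is the $p$-completion of an \'etale $\sO_K[s_1^{\pm1},\dots,s_n^{\pm1}]$-algebra and $R/\pi$ is a domain. Every generic point of the special fiber of $X$ has a small affine neighborhood. To \emph{shrink} $R$ is to replace it by the $p$-completion of $R[1/f]$ for some $f\notin\pi R$.

The inertia group of a finite Galois extension of complete discretely valued fields is the kernel of the action on the residue field. The extension is \emph{ramified} if this group is nontrivial. The symbol $*$ stands for $\crys$ or $\st$, and tensor products with a representation $V$ are over $\IQ_p$.

\section{Period rings}\label{sec:rings}

In this section, we expand de Rham periods as power series and study the convergent ones.

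\subsection{Power series expansions}

\begin{definition}
A \emph{pair} $(A,S)$ is a ring map $A\to S$ of the following kind. The ring $S$ is a $p$-torsionfree perfectoid $\sO_{\overline K}$-algebra, integrally closed in $S[1/p]$. The ring $A$ admits \emph{coordinates}, that is, elements $s_0,\dots,s_n$ such that:
\begin{enumerate}[label=\upshape{(\alph*)}]
\item $s_1,\dots,s_n$ lie in a $p$-complete subring $A_0\subset A$, and $A_0/p^m$ is formally \'etale over the polynomial ring $(\IZ/p^m)[s_1,\dots,s_n]$ for all $m$;
\item $A=A_0[s_0]\simeq A_0[u]/(E)$, where $E\equiv u^e \bmod p$ is monic of degree $e$ and $E(0)\in pA_0^\times$;
\item each $s_i$ has a compatible system $s_i^\flat$ of $p$-power roots in $S$.
\end{enumerate}
We call it a \emph{$K$-pair} if $\sO_K\subset A$ and we can take $s_0=\pi$. A morphism of pairs consists of compatible ring maps $A\to A'$ and $S\to S'$, the latter semi-linear for an element of $\Gal_K$.
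\end{definition}

\begin{example}\label{ex:pairs}
\begin{enumerate}[label=\upshape{(\alph*)}]
\item\label{ex:field} Let $L\supset K$ be a complete discretely valued field whose residue field has a finite $p$-basis, and let $C$ be the completion of $\overline L$. Then $(\sO_L,\sO_C)$ is a pair: $A_0=\sO_{L_0}$ is a Cohen subring, $s_1,\dots,s_n$ lift a $p$-basis, and $s_0$ is a uniformizer. We usually omit $\sO_C$ from the notation.
\item\label{ex:small} Let $R$ be small with Shilov field $L$. Let $\overline R$ be the union of the finite $R$-subalgebras of $\overline L$ that are \'etale after inverting $p$. Let $G_R=\mathrm{Aut}(\overline R/R)$, and let $S$ be the $p$-completion of $\overline R$. Then $(R,S)$ is a $K$-pair, with $A_0$ the lift of $R/\pi$ that is $p$-completely \'etale over $W(k)\langle s_i^{\pm1}\rangle$. There is a natural morphism $\iota\colon(R,S)\to(\sO_L,\sO_C)$, and it takes coordinates to coordinates.
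\end{enumerate}
\end{example}

Following Fontaine \cite[\S1]{Fon94}, let $P=P(A,S)$ be the completion of $A\otimes_\IZ\Ainf(S)$ along the kernel of its map to $S/p$. It is the universal pro-nilpotent thickening of $S/p$ among $A$-algebras. Let $J$ be the kernel of $\theta\colon P\to S$, and put
\[
\OB^+_\dR(A,S)=\varprojlim_m\,(P/J^m)[1/p],\qquad \OB_\dR(A,S)=\OB_\dR^+(A,S)[1/t],
\]
where $t=\log[\epsilon]$ is the cyclotomic period.

In Example~\ref{ex:pairs} these are the usual de Rham period rings \cite{Bri06}, \cite[\S5]{Bri08}. In case \ref{ex:small} they are also the values of Scholze's sheaves on $\Spa(S[1/p],S)$ \cite[Prop.~6.10]{Sch13}. We recall two standard properties from these references. First, the Galois invariants of $\OB_\dR$ are $L$, resp.\ $R[1/p]$. Second, $\OB^+_\dR$ is unchanged when $L$ is replaced by a finite extension, resp.\ when $R$ is replaced by a finite $R$-subalgebra of $\overline R$ that is small over some finite extension of $K$.

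\begin{lemma}\label{lem:coord}
The ideal $J$ is generated by the regular sequence $z_1,\dots,z_n,z_0$, where $z_i=[s_i^\flat]-s_i$.
\end{lemma}

\begin{proof}
Let $Q_0=\Ainf(S)\ps{z_1,\dots,z_n}$, which maps onto $S$ by $z_i\mapsto0$. By formal \'etaleness, $A_0\to S$ has a unique lift $A_0\to Q_0$ with $s_i\mapsto[s_i^\flat]-z_i$ for $1\le i\le n$. We claim that
\begin{equation}\label{eq:P}
P=A\otimes_{A_0}Q_0=\Ainf(S)\ps{z_1,\dots,z_n}[u]/(E).
\end{equation}
The right side is complete along the kernel of its map to $S/p$, so it suffices to check the universal property. Let $Q\to S/p$ be a surjection of $A$-algebras with nilpotent kernel. The map $\Ainf(S)\to S/p$ lifts uniquely to $Q$, and $z_i$ must go to $[s_i^\flat]-s_i$. The resulting map $Q_0\to Q$ is $A_0$-linear by formal \'etaleness. This proves \eqref{eq:P}.

Thus $z_1,\dots,z_n$ is a regular sequence with quotient $\Ainf(S)[u]/(\widetilde E)$, where $\widetilde E$ is the image of $E$. The element $\xi=\widetilde E([s_0^\flat])$ lies in $\ker(\Ainf(S)\to S)$ and has the form $[s_0^\flat]^e+p\cdot(\text{unit})$. So it generates this kernel and is a nonzerodivisor \cite[Lem.~3.10, Rem.~3.11]{BMS18}. In the free $\Ainf(S)$-module $\Ainf(S)[u]/(\widetilde E)$, the element $z_0=[s_0^\flat]-u$ divides $\xi$. It is therefore a nonzerodivisor, and the quotient by it is $\Ainf(S)/\xi=S$.
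\end{proof}

Since $S$ is the $p$-completion of a free $\IZ_p$-module, $\theta$ has a $\IZ_p$-linear section $\sigma\colon S\to P$. Write $z=(z_0,\dots,z_n)$. By Lemma~\ref{lem:coord}, the rule $\sum a_\alpha z^\alpha\mapsto\sum\sigma(a_\alpha)z^\alpha$ is bijective on graded pieces. It therefore gives $\IZ_p\ps z$-linear bijections
\begin{equation}\label{eq:expand}
S\ps z\simeq P,\qquad S[1/p]\ps z\simeq\OB^+_\dR(A,S).
\end{equation}
They need not be multiplicative. For a $K$-pair we always take $\sigma$ to be $\sO_K$-linear, and then the second bijection is $K\ps z$-linear.

\subsection{Convergent periods}

\begin{definition}
For $r\ge1$, let $P^{(r)}\subset\OB^+_\dR(A,S)$ be the subring of all sums $\sum_{m\ge0}p^{-m}f_m$ with $f_m\in J^{rm}$. Let $\ell=\log([p^\flat]/p)$. We define subrings of $\OB_\dR(A,S)$ by
\[
\sB^+(A,S)=\bigcap_{r\ge1}P^{(r)}[1/p],\qquad \sB_\crys=\sB^+[1/t],\qquad \sB_\st=\sB_\crys[\ell].
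\]
\end{definition}

Under \eqref{eq:expand}, we have
\begin{equation}\label{eq:Pr}
P^{(r)}=\Bigl\{\sum a_\alpha z^\alpha \;:\; a_\alpha\in p^{-\lfloor|\alpha|/r\rfloor}S\Bigr\}.
\end{equation}
So $\sB^+$ consists of the series that converge on the open unit polydisc. It contains $\log(1+f)$ for every $f\in J$, and in particular it contains $t$. A morphism of pairs changes $t$ by a factor in $\IZ_p^\times$ and $\ell$ by an element of $\IZ_pt$. Hence all three rings are functorial.

Put $\ell_0=\log([s_0^\flat]/s_0)=\log(1+z_0/s_0)$. The element $v=s_0^e/p$ is a unit of $A$, and with $v^\flat=(s_0^\flat)^e/p^\flat$ we have $e\ell_0-\ell=\log([v^\flat]/v)\in\sB^+$. Thus $\sB^+[\ell]=\sB^+[\ell_0]$.

\begin{lemma}\label{lem:log}
For a $K$-pair, $\sB^+[\ell]$ is a polynomial ring in $\ell$. Consequently $N=d/d\ell$ is a functorial $A$-linear operator on $\sB_\st$ with kernel $\sB_\crys$.
\end{lemma}

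\begin{proof}
Suppose that $\sum f_i\ell_0^i=0$ with $f_i\in\sB^+$ not all zero. Expand by \eqref{eq:expand}, apply a continuous $K$-linear form on $S[1/p]$ to the coefficients, and extract the coefficient of a monomial in $z_1,\dots,z_n$. For suitable choices we obtain a nontrivial relation
\[
\sum h_i(z_0)\log(1+z_0/\pi)^i=0
\]
in $K\ps{z_0}$, where the $h_i$ converge on $|z_0|<1$. After dividing by a power of the logarithm we may assume $h_0\ne0$. Then $h_0$ vanishes at $\pi(\zeta-1)$ for every $p$-power root of unity $\zeta$. But it has only finitely many zeros in the closed disc $|z_0|\le|\pi|$, a contradiction.
\end{proof}

\subsection{Base change}

We call a finite free map $A\to A'$ \emph{radicial modulo $p$} if the kernel of $A'\otimes_AA'\to A'$ is nilpotent modulo $p$. An example is the map of rings of integers in a finite extension of complete discretely valued fields with purely inseparable, possibly trivial, residue extension.

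\begin{proposition}\label{prop:bc}
Let $(A,S)\to(A',S)$ be a morphism of pairs that is the identity on $S$.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{bc:et} If $A\to A'$ is finite \'etale, then $\sB^+(A,S)=\sB^+(A',S)$.
\item\label{bc:rad} If $A\to A'$ is finite free and radicial modulo $p$, then $A'\otimes_A\sB^+(A,S)\to\sB^+(A',S)$ is bijective. The same holds for $\sB_\st$ if $(A',S)$ is a $K'$-pair for a finite extension $K'/K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P'=P(A',S)$. In \ref{bc:et}, the universal property gives $P=P'$.

For \ref{bc:rad}, we first describe $\sB^+$ as a completion. Let $\fm=(p,J)$ and
\[
\Lambda_r=P[\fm^r/p]=P[J^r/p]\subset P[1/p].
\]
Give $\sB^+$ the topology in which the sets $p^cP^{(r)}\cap\sB^+$, for $c,r\geq1$, form a basis at $0$. Formula \eqref{eq:Pr} shows that $\sB^+$ is complete, that each of its elements is the limit of its truncations, and that $P^{(r)}\cap P[1/p]=\Lambda_r$. So $\sB^+$ is the completion of $P[1/p]$ for the topology defined by the $p^c\Lambda_r$.

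By hypothesis, the kernel of $A'\otimes_AS/p\to S/p$ is nilpotent. It follows that $P'=A'\otimes_AP$, and that $(\fm')^q\subset\fm P'\subset\fm'$ for some $q$. Therefore
\[
\Lambda'_{qr}\subset A'\otimes_A\Lambda_r\subset\Lambda'_r\qquad\text{for all }r.
\]
Thus a basis of $A'$ over $A$ identifies $P'[1/p]$, as a topological group, with a finite sum of copies of $P[1/p]$. Completing gives the claim for $\sB^+$. The claim for $\sB_\st$ follows from Lemma~\ref{lem:log}.
\end{proof}

\section{Crystalline and semi-stable representations}\label{sec:reps}

We now compare convergent periods with the classical ones over a field. We then propagate convergence from a Shilov field to a small affine base.

\subsection{The field case}

Let $L$ and $L_0$ be as in Example~\ref{ex:pairs}\ref{ex:field}. We recall the classical theory from \cite{Bri06}, \cite[\S2.2]{Mor14} and \cite{Ohk13}. Let $\OA_\crys$ be the $p$-completed divided power envelope of $Q=\sO_{L_0}\otimes_\IZ\Ainf(\sO_C)\to\sO_C$. It is a subring of $\OB^+_\dR(\sO_{L_0})=\OB^+_\dR(\sO_L)$, and $p$-adic convergence in it implies coefficientwise convergence in \eqref{eq:expand}. Put
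\[
\OB_\crys=\OA_\crys[1/p,1/t],\qquad\OB_\st=\OB_\crys[\ell_0].
\]
The latter is a polynomial ring, and $L\otimes_{L_0}\OB_*\to\OB_\dR$ is injective. A Frobenius lift on $\sO_{L_0}$ induces a Galois equivariant endomorphism $\varphi$ of these rings, with $\varphi(t)=pt$ and $\varphi(\ell_0)=p\ell_0$.

A $p$-adic representation $V$ of $\Gal_L$ is crystalline (resp.\ semi-stable) if $D_*(V)=(V\otimes\OB_*)^{\Gal_L}$ has dimension $\dim V$ over $L_0$. In that case a basis of $D_*(V)$ is an $\OB_*$-basis of $V\otimes\OB_*$, and $V$ is de Rham with $D_\dR(V)=L\otimes_{L_0}D_*(V)$.

\begin{proposition}\label{prop:crit}
A de Rham representation $V$ of $\Gal_L$ is crystalline (resp.\ semi-stable) if and only if $D_\dR(V)\subset V\otimes\sB_*(\sO_L)$, for $*=\crys$ (resp.\ $*=\st$).
\end{proposition}

\begin{proof}
In this proof $P$, $J$, $z_i$ and $P^{(r)}$ refer to the pair $(\sO_{L_0},\sO_C)$. We claim that
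\begin{equation}\label{eq:sandwich}
P^{(2p(n+1))}\subset\OA_\crys,\qquad\varphi^m(\OA_\crys)\subset P^{(p^m)}\quad\text{for all }m\geq1.
\end{equation}
Since $z_i^p\in p\,\OA_\crys$, the ring $P=\Ainf(\sO_C)\ps{z_1,\dots,z_n}$ lies in $\OA_\crys$, and $J^{2p(n+1)}\subset p^2\OA_\crys$. This gives the first inclusion.

For the second, let $f\in\ker(Q\to\sO_C)$. Then $\varphi^m(f)\in f^{p^m}+pQ$, so $\varphi^m(f)/p\in P^{(p^m)}$. Hence
\[
\varphi^m(f^j/j!)=(p^j/j!)\,(\varphi^m(f)/p)^j\in P^{(p^m)}\qquad\text{for all }j.
\]
The elements $f^j/j!$ generate a dense $Q$-subalgebra of $\OA_\crys$, and $P^{(p^m)}$ is closed under coefficientwise limits. This proves \eqref{eq:sandwich}.

Suppose that $D_\dR(V)\subset V\otimes\sB_*(\sO_L)$. Proposition~\ref{prop:bc}\ref{bc:rad} for $\sO_{L_0}\to\sO_L$ and the first inclusion give $\sB_*(\sO_L)\subset L\otimes_{L_0}\OB_*$. So $D_\dR(V)=L\otimes_{L_0}D_*(V)$, and $D_*(V)$ has dimension $\dim V$.

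Conversely, suppose that $D_*(V)$ has dimension $\dim V$. The period matrix of a basis is invertible over $\OB_*$, hence so is its image under $\varphi^m$. Thus $\varphi^m(D_*(V))$ spans $D_*(V)$ over $L_0$, for every $m$. Choose $h$ such that the coordinates of all elements of $D_*(V)$, in a basis of $V$, have the form
\[
t^{-h}\sum_if_i\ell_0^i,\qquad f_i\in\OA_\crys[1/p],
\]
with only $i=0$ in the crystalline case. These expressions are unique. So each $f_i$ lies in the $L_0$-span of $\varphi^m(\OA_\crys)$ for every $m$. By \eqref{eq:sandwich} we get $f_i\in\sB^+(\sO_{L_0})$. Therefore $D_\dR(V)=L\cdot D_*(V)$ lies in $V\otimes\sB_*(\sO_L)$.
\end{proof}

In particular, we recover the fact that both properties persist over finite extensions of $L$.

\subsection{A maximum principle}

Let $(R,S)$ and $L$ be as in Example~\ref{ex:pairs}\ref{ex:small}. Let $V$ be the $\IQ_p$-representation of $G_R$ given by a de Rham $\IZ_p$-local system on $\Spf(R)_\eta$. Then $D_\dR(V)=(V\otimes\OB_\dR(R,S))^{G_R}$ is finite projective over $R[1/p]$, and
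\[
D_\dR(V)\otimes_R\OB_\dR(R,S)=V\otimes\OB_\dR(R,S).
\]
Let $F$ be a finite extension of $L$, or of the residue field of a classical point. The map $R\to\sO_F$ extends to $\overline R\to\sO_{\overline F}$. This gives a homomorphism $\Gal_F\to G_R$ and an equivariant morphism of pairs. Base changing the last identity and taking invariants, we see that $V|_{\Gal_F}$ is de Rham and that
\begin{equation}\label{eq:spec}
D_\dR(V)\otimes_RF\xrightarrow{\ \sim\ }D_\dR(V|_{\Gal_F}).
\end{equation}

\begin{proposition}\label{prop:max}
If $V|_{\Gal_L}$ is semi-stable, then $D_\dR(V)\subset V\otimes\sB_\st(R,S)$.
\end{proposition}

\begin{proof}
Consider the perfectoid ring $S^*=\prod_{g\in G_R}\sO_C$ and the map $j\colon S\to S^*$, $a\mapsto(\iota(ga))_g$. Then $(\sO_L,S^*)$ is a $K$-pair with the coordinates and roots coming from $(R,S)$, and $j$ is a morphism of pairs. By \eqref{eq:P} and \eqref{eq:Pr}, the ring $\OB^+_\dR(\sO_L,S^*)$ embeds in $\prod_g\OB^+_\dR(\sO_L)$, and
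\begin{equation}\label{eq:prod}
P^{(r)}(\sO_L,S^*)=\prod_gP^{(r)}(\sO_L).
\end{equation}

\textbf{Step 1:} \emph{the periods converge after applying $j$.} Fix an element of $D_\dR(V)$, and take its coordinates in a basis of a $G_R$-stable lattice of $V$. Multiply them by a large power of $t$, and let $M$ be the $\IZ_p$-module that they span. Then $M$ is a finitely generated $G_R$-stable submodule of $\OB_\dR^+(R,S)$, and $\iota(M)\subset\sB^+(\sO_L)[\ell_0]$ by Proposition~\ref{prop:crit}. It suffices to prove that $M\subset\sB^+(R,S)[\ell_0]$.

For $g\in G_R$ we have $g\ell_0-\ell_0\in\IZ_pt$. So there are an integer $d$ and a finitely generated $\IZ_p$-module $M_1\subset\sB^+(\sO_L)$ such that
\[
\iota(gf)\in\sum_{i=0}^dM_1\cdot\iota(g\ell_0)^i\qquad\text{for all }f\in M,\ g\in G_R.
\]
For each $r$, some power of $p$ multiplies $M_1$ into $P^{(r)}(\sO_L)$. By \eqref{eq:prod}, we get $\prod_gM_1\subset\sB^+(\sO_L,S^*)$. Hence for every $f\in M$ we can write
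\begin{equation}\label{eq:jf}
j(f)=\sum_{i=0}^df_i\cdot\log(1+z_0/\pi)^i,\qquad f_i\in\sB^+(\sO_L,S^*).
\end{equation}

\textbf{Step 2:} \emph{$j\colon S/\pi\to S^*/\pi$ is injective.} Let $a\in\overline R$ satisfy $\iota(ga)\in\pi\sO_C$ for all $g$. The monic polynomial whose roots are the $G_R$-conjugates of $a/\pi$ has coefficients in $R[1/p]\cap\sO_L=R$. So $a/\pi$ is integral over $R$, and lies in $\overline R$.

\textbf{Step 3:} \emph{retraction.} Extend a $k$-basis of $S/\pi$ to a basis of $S^*/\pi$ and lift it. This gives a decomposition $S^*=j(S)\oplus S''$ into completed free $\sO_K$-modules. Choose the section $\sigma$ for $S^*$ so that it extends the one for $S$. Under \eqref{eq:expand}, the map $j$ on $\OB^+_\dR$ is then the coefficientwise inclusion $S[1/p]\ps z\subset S^*[1/p]\ps z$.

Applying the projection $S^*\to S$ to the coefficients gives a $K\ps z$-linear retraction $\rho$ of this inclusion. By \eqref{eq:Pr}, it sends $\sB^+(\sO_L,S^*)$ into $\sB^+(R,S)$. Since $\log(1+z_0/\pi)\in K\ps z$, applying $\rho$ to \eqref{eq:jf} yields $f=\sum\rho(f_i)\ell_0^i\in\sB^+(R,S)[\ell_0]$.
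\end{proof}

\section{Finite covers}\label{sec:covers}

In this section, we spread out finite extensions of a Shilov field and compare their inertia with that of classical points.

\subsection{Spreading out}

\begin{lemma}\label{lem:spread}
Let $R$ be small with Shilov field $L$. Let $L'/L$ be finite Galois, with group $H$ and inertia group $I$. After shrinking $R$, there is an $H$-stable finite free $R$-subalgebra $R'\subset\sO_{L'}$ with the following properties.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{sp:1} $R'\otimes_R\sO_L=\sO_{L'}$, and $R'[1/p]$ is Galois \'etale over $R[1/p]$ with group $H$.
\item\label{sp:2} $R_1=(R')^I$ is \'etale over $R$, and $R_1\to R'$ is finite free and radicial modulo $p$.
\item\label{sp:3} If a finite extension $K'\subset L'$ of $K$ contains a uniformizer $\pi'$ of $L'$, then $R'$ is small over $\sO_{K'}$ with Shilov field $L'$.
\end{enumerate}
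\end{lemma}

\begin{proof}
Let $\sO\subset\sO_L$ be the union of all shrinkings of $R$. It is a discrete valuation ring with completion $\sO_L$. It is henselian, being a filtered union of $\pi$-complete rings. By Krasner's lemma, $\sO[1/p]$ and $L$ have the same finite \'etale algebras. So the integral closure $\sO'$ of $\sO$ in the extension corresponding to $L'$ is finite free, and $\sO'\otimes_\sO\sO_L=\sO_{L'}$.

The analogues of \ref{sp:1} and \ref{sp:2} hold for $\sO\to\sO'$, because $(L')^I/L$ is unramified and $L'/(L')^I$ has purely inseparable residue extension. All these data and conditions are of finite presentation, so they descend to a shrinking of $R$.

In \ref{sp:3} we have $\sO_{K'}\subset\sO'$, so we may assume $\sO_{K'}\subset R'$. The finite $R/\pi$-algebra $R'/\pi'$ has the residue field of $L'$ as its generic fiber. After shrinking, it is a domain and is \'etale over a torus over the perfect residue field of $K'$. As $R'$ is $p$-complete and flat over $\sO_{K'}$, it is then small.
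\end{proof}

\subsection{Effective sets}

Let $X$ be smooth or semi-stable over $\sO_K$, and let $\sC$ be a set of classical points of $X_\eta$. Guo and Yang \cite[\S6.6, Def.~7.1]{GY24} call $\sC$ \emph{effective} if the following holds for every connected $U$ that is ``semi-\'etale'' over the smooth locus of $X$: the conjugates of the inertia groups of the points of $U_\eta$ above $\sC$ topologically generate
\[
I_U=\ker\bigl(\pi_1^{\mathrm{alg}}(U_\eta)\to\pi_1(U_s)\bigr).
\]
Here $U_s$ is the special fiber. All we need to know about semi-\'etale maps is that they include open immersions.

\begin{definition}\label{def:detect}
The set $\sC$ \emph{detects ramification} if it has the following property. Let $U\subset X$ be a small affine open with Shilov field $L$. Let $Y\to U_\eta$ be a finite Galois \'etale cover whose fiber over $L$ is a ramified field extension $L'$. Then $K(y)/K(x)$ is ramified for some $x\in\sC\cap U_\eta$ and some $y\in Y$ above $x$.
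\end{definition}

Part \ref{eff:all} of the next proposition, and its proof by Eisenstein polynomials, are adapted from \cite[\S6.4, \S6.6]{GY24}. See \cite[\S4]{Gat26} for a related criterion of Cadoret and Tamagawa.

\begin{proposition}\label{prop:eff}
The set $\sC$ detects ramification in each of the following cases.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{eff:eff} It is effective.
\item\label{eff:all} It contains every classical point that is unramified over $K$ and reduces into a given Zariski dense set $\Sigma$ of closed points of $X_s$. This includes the set of all classical points.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y\to U_\eta$ be as in Definition~\ref{def:detect}, with group $H$.

\ref{eff:eff} If no point of $\sC$ ramifies in $Y$, then $I_U$ maps trivially to $H$. The inertia subgroup of $\Gal_L$ maps into $I_U$, so $L'/L$ is unramified, a contradiction.

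\ref{eff:all} By the proof of Lemma~\ref{lem:spread}, after shrinking $U$ we have $Y=\Spf(R')_\eta$. The inertia group $I$ is nontrivial and solvable. So $L'$ contains an extension $L_2$ of $L_1=(L')^I$ of prime degree, with purely inseparable residue extension. There is then an element $\alpha\in\sO_{L_2}$ whose minimal polynomial $f(u)$ over $L_1$ satisfies one of two conditions:
\begin{itemize}
\item $f$ is Eisenstein of degree greater than one; or
\item $f\equiv u^p-b\bmod\pi$, where $b$ is not a $p$-th power in the residue field of $L_1$, so that $db\neq0$.
\end{itemize}
These conditions only require $\alpha$ to be a uniformizer, resp.\ to generate the residue extension. So after shrinking we may assume that $\alpha\in R'$ and $f\in R_1[u]$. We may also assume that $f(0)/\pi$ is a unit, resp.\ that $db$ vanishes nowhere on $\Spec(R_1/\pi)$.

Take a closed point $\bar x$ of $\Spec(R_1/\pi)$ above $\Sigma$, and let $F/K$ be the unramified extension with residue field $k(\bar x)$. In the first case, $f$ specializes to an Eisenstein polynomial at any lift $x\colon R_1\to\sO_F$ of $\bar x$. In the second case, choose $c\in\sO_F$ with $c^p\equiv b(\bar x)\bmod\pi$. The function $f(c)\in R_1\otimes_{\sO_K}\sO_F$ vanishes at $\bar x$, and its differential on the special fiber does not. By Hensel's lemma it takes the value $\pi$ at some lift $x$ of $\bar x$. At this lift, $f(u+c)$ specializes to an Eisenstein polynomial.

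In both cases, for $y\in Y$ above $x$, the element $\alpha(y)$ generates a ramified extension of $F$. The image of $x$ in $U_\eta$ is unramified over $K$ and reduces into $\Sigma$, so it lies in $\sC$.
\end{proof}

\begin{lemma}\label{lem:gen}
Suppose that $\sC$ detects ramification, and let $U=\Spf(R)\subset X$ be small.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{gen:dense} The set $\sC\cap U_\eta$ is Zariski dense in $\Spec(R[1/p])$.
\item\label{gen:gen} Let $R\to R'$ be as in Lemma~\ref{lem:spread}. For $y\in\Spf(R')_\eta$ above $x\in\sC$, let $I_y\subset H$ be the inertia group of $K(y)/K(x)$. Then the groups $I_y$ generate $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{gen:dense} Applying the definition to the cover given by $K(\sqrt\pi)$ shows that $\sC$ meets the generic fiber of every small open. Each nonzero element of $R[1/p]$ is invertible on the generic fiber of some shrinking of $U$.

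\ref{gen:gen} The $I_y$ generate a normal subgroup $H'$ of $H$. It lies in $I$ because $R_1$ is \'etale over $R$. The quotient of the cover by $H'$ is unramified above $\sC$. So $(L')^{H'}/L$ is unramified, which means that $I\subset H'$.
\end{proof}

\section{Pointwise criteria}\label{sec:pc}

In this section, we prove the following statement. By Proposition~\ref{prop:eff}, it contains Theorem~\ref{intro:main}.

\subsection{Statement and reduction to descent}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth (resp.\ semi-stable) $p$-adic formal scheme over $\sO_K$, and let $\sC$ be a set of classical points that detects ramification. For a $\IZ_p$-local system $T$ on $X_\eta$, the following are equivalent:
\begin{enumerate}[label=\upshape{(\alph*)}]
\item\label{m:a} $T$ is crystalline (resp.\ semi-stable) with respect to $X$;
\item\label{m:b} $T|_x$ is crystalline (resp.\ semi-stable) for every $x\in\sC$.
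\end{enumerate}
\end{theorem}

\begin{proof}
Assume \ref{m:a}, with associated $F$-isocrystal $\sE$. A classical point $x$ extends to a map $\Spf(\sO_{K(x)})\to X$, compatible with the standard log structures. By the crystal property, the isomorphism $\IB_\crys(\sE)\simeq T\otimes\IB_\crys$ pulls back to one for $T|_x$ and the pullback of $\sE$. Over a point this is Fontaine's condition, by the zero-dimensional case of \ref{in:pur}.

Now assume \ref{m:b}. Let $L$ be a Shilov field of $X$, and let $U=\Spf(R)$ be a small open with Shilov field $L$. Let $V$ be the representation of $G_R$ given by $T[1/p]$. By \ref{in:pur}, it is enough to show that $V|_{\Gal_L}$ is crystalline (resp.\ semi-stable).

The set $\sC\cap U_\eta$ is nonempty by Lemma~\ref{lem:gen}\ref{gen:dense}. So $T|_{U_\eta}$ is de Rham by \ref{in:LZ}, and hence so is $V|_{\Gal_L}$. By \ref{in:MO}, it is semi-stable over a finite Galois extension $L''$ of $L$.

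We use Epp's theorem (\cite{Epp73}, \cite[Tag 09F9]{Sta}) in the following form: if the largest perfect subfield of the residue field of $L''$ is algebraic over $k$, then there is a finite extension $K'/K$ such that $L'=L''K'$ has ramification index one over $K'$. The hypothesis holds because that residue field is finitely generated over $k$. The conclusion persists when $K'$ is enlarged, since an extension of $K'$ is an unramified extension followed by an Eisenstein one. So we may take $K'/K$, and hence $L'/L$, to be Galois.

Shrink $R$ and choose $R'$ as in Lemma~\ref{lem:spread}. Then $R'\subset\overline R$ is small over $\sO_{K'}$, and $V$ is semi-stable over its Shilov field $L'$. Proposition~\ref{prop:max} for $R'$ gives
\begin{equation}\label{eq:upstairs}
D_\dR(V|_{G_{R'}})\subset V\otimes\sB_\st(R',S).
\end{equation}
Theorem~\ref{thm:descent} below then gives $D_\dR(V)\subset V\otimes\sB_*(R,S)$, for $*=\crys$ (resp.\ $*=\st$). Applying $\iota$ and \eqref{eq:spec}, we get $D_\dR(V|_{\Gal_L})\subset V\otimes\sB_*(\sO_L)$. We conclude by Proposition~\ref{prop:crit}.
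\end{proof}

\subsection{Descending the periods}

\begin{theorem}\label{thm:descent}
Keep the notation above, and assume \eqref{eq:upstairs}. If $T|_x$ is crystalline (resp.\ semi-stable) for all $x\in\sC\cap U_\eta$, then $D_\dR(V)\subset V\otimes\sB_*(R,S)$ for $*=\crys$ (resp.\ $*=\st$).
\end{theorem}

\begin{proof}
\textbf{Step 1:} \emph{a vector bundle with a linear action of $I$.} By Proposition~\ref{prop:bc}, we have $\sB_\st(R,S)=\sB_\st(R_1,S)$ and $R'\otimes_{R_1}\sB_\st(R_1,S)=\sB_\st(R',S)$. Put
\[
D=\bigl(V\otimes\sB_\st(R_1,S)\bigr)^{G_{R'}},\qquad D'=D_\dR(V|_{G_{R'}}).
\]
The ring $R'$ is free over $R_1$ and fixed by $G_{R'}$. So \eqref{eq:upstairs} shows that multiplication is an isomorphism
\begin{equation}\label{eq:D}
R'\otimes_{R_1}D\xrightarrow{\ \sim\ }D'.
\end{equation}
Hence $D$ is finite projective over the domain $R_1[1/p]$. The group $I=G_{R_1}/G_{R'}$ acts $R_1$-linearly on $D$, and \eqref{eq:D} is equivariant for the diagonal action.

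\textbf{Step 2:} \emph{each $I_y$ acts trivially on a fiber of $D$.} Let $y\colon R'\to\sO_{K(y)}$ lie above $x\in\sC$, and put $F=K(y)^{I_y}$. Since $I_y\subset I$, the map $y$ sends $R_1$ into $\sO_F$. Write $D_F=D_\dR(V|_{\Gal_F})$. By \eqref{eq:D}, and \eqref{eq:spec} for $R'$, specialization at $y$ gives an $I_y$-equivariant injection
\[
D\otimes_{R_1}F\hookrightarrow D'\otimes_{R'}K(y)\simeq K(y)\otimes_FD_F\subset V\otimes\OB_\dR(\sO_F).
\]
By functoriality of $\sB_\st$, its image lies in $V\otimes\sB_\st(\sO_F)$.

The representation $V$ is semi-stable over $K(x)$, hence over $F$. So $D_F\subset V\otimes\sB_\st(\sO_F)$ by Proposition~\ref{prop:crit}. As $K(y)/F$ is totally ramified, Proposition~\ref{prop:bc}\ref{bc:rad} shows that $K(y)\otimes_F\sB_\st(\sO_F)\to\OB_\dR(\sO_F)$ is injective. Therefore
\[
\bigl(K(y)\otimes_FD_F\bigr)\cap\bigl(V\otimes\sB_\st(\sO_F)\bigr)=D_F.
\]
Thus $D\otimes_{R_1}F$ embeds equivariantly in $D_F$, on which $I_y$ acts trivially.

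\textbf{Step 3:} \emph{the semi-stable case.} The endomorphism $1-|I_y|^{-1}\sum_{h\in I_y}h$ of $D$ is idempotent, so its image is a projective module over the domain $R_1[1/p]$. By Step 2 this module has rank zero. So $I_y$ acts trivially on $D$. By Lemma~\ref{lem:gen}\ref{gen:gen}, the whole group $I$ acts trivially on $D$. Taking $I$-invariants in \eqref{eq:D} now gives $(D')^I=D$. Hence
\[
D_\dR(V)\subset(D')^I=D\subset V\otimes\sB_\st(R,S).
\]

\textbf{Step 4:} \emph{the crystalline case.} By Step 3 we have $D_\dR(V)=(V\otimes\sB_\st(R,S))^{G_R}$. So the operator $N$ of Lemma~\ref{lem:log} induces an $R$-linear endomorphism of $D_\dR(V)$, compatible with specialization. For $x\in\sC\cap U_\eta$, the fiber $D_\dR(V)\otimes_RK(x)$ embeds in $V\otimes\sB_\crys(\sO_{K(x)})$, by \eqref{eq:spec} and Proposition~\ref{prop:crit}. Thus $N$ vanishes on this fiber. These points are Zariski dense by Lemma~\ref{lem:gen}\ref{gen:dense}, so $N=0$ on $D_\dR(V)$. This says that $D_\dR(V)\subset V\otimes\sB_\crys(R,S)$.
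\end{proof}

\begin{example}
Suppose that $K$ contains the $p$-th roots of unity. Let $R=\sO_K\langle s^{\pm1}\rangle$ and $R'=R[s^{1/p}]$, so that $H=I=\IZ/p$. Let $V$ be a nontrivial representation of $I$. Then $D=V\otimes R[1/p]$, with $I$ acting through $V$. The de Rham periods of $V$ involve $s^{1/p}=[s^\flat]^{1/p}(s/[s^\flat])^{1/p}$, and this binomial series has radius of convergence less than one. At $s=1$ the group $I_y$ is trivial and $V$ is crystalline. At $s=1+\pi$ we have $I_y=I$, and $V$ is not semi-stable.
\end{example}

\end{document}
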